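\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\mathbb{C}}
\newcommand{\SZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\title[A trace formula for Hilbert schemes on simple singularities]
{A trace formula for Hilbert schemes of points on simple surface singularities}
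\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Gyenge, N\'emethi and Szendr\H{o}i for the Euler characteristics of the Hilbert schemes of points on $\SC^2/G$, for $G<\mathrm{SL}(2,\SC)$ finite. The proof is the same in types $A$, $D$ and $E$. Constructible functions on pairs of $G$-invariant ideals form an algebra with a trace, and this trace defines a class function on the adjoint Lie group of the same type as $G$. The Euler characteristic of the Hilbert scheme, and the corresponding coefficient of the specialized orbifold series, are the values of this function at two conjugate elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Simple singularities and the substitution formula}

\subsection{Coarse and orbifold generating series}

Let $G$ be a nontrivial finite subgroup of $\mathrm{SL}(2,\SC)$, acting on $S=\SC[x,y]$. Write $\rho_0,\dots,\rho_n$ for its irreducible representations, starting with the trivial one, and put $d_i=\dim\rho_i$. The ideals of colength $m$ in $S^G$ are the points of the \emph{coarse Hilbert scheme} $\Hilb^m(\SC^2/G)$, which is singular in general. For a representation $\rho$ of $G$, the $G$-invariant ideals $J\lhd S$ with $S/J\cong\rho$ are the points of the \emph{orbifold Hilbert scheme} $\Hilb^\rho([\SC^2/G])$, which is smooth. Both are quasiprojective.

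\begin{definition}
Following \cite{GNS}, the \emph{coarse} and \emph{orbifold generating series} are
\begin{align*}
Z_{\SC^2/G}(q)&=\sum_{m\ge0}\chi\bigl(\Hilb^m(\SC^2/G)\bigr)\,q^m,\\
Z_{[\SC^2/G]}(q_0,\dots,q_n)&=\sum_{v_0,\dots,v_n\ge0}
\chi\bigl(\Hilb^{v_0\rho_0+\dots+v_n\rho_n}([\SC^2/G])\bigr)\,q_0^{v_0}\cdots q_n^{v_n}.
\end{align*}
\end{definition}

\subsection{Specialization at a root of unity}

The McKay correspondence attaches to $G$ a root system $\Delta$ of type $A_n$, $D_n$ or $E_n$. Let $C_\Delta$ be its Cartan matrix and $h=d_0+\dots+d_n$ its Coxeter number, which equals the dual Coxeter number. Put
\[\zeta=\exp\left(\frac{2\pi\sqrt{-1}}{h+1}\right).\]
The orbifold series has long been known. It reduces to G\"ottsche's formula for the minimal resolution of $\SC^2/G$, as explained in \cite[\S1(i)]{Nak21}.

\begin{theorem}[Nakajima \cite{Nak02}]\label{thm:orb}
With $q=\prod_{i=0}^nq_i^{d_i}$,
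\[Z_{[\SC^2/G]}(q_0,\dots,q_n)=\prod_{k=1}^\infty(1-q^k)^{-n-1}
\sum_{\overline m\in\SZ^n}q_1^{m_1}\cdots q_n^{m_n}\,
q^{\frac12\overline m^\top C_\Delta\overline m}.\]
\end{theorem}

The difficulty lies in passing from the smooth spaces to the singular ones. We give a new proof of the following result, which is \cite[Theorem 1.7]{GNS} in types $A$ and $D$, and \cite[Conjecture 1.8]{GNS} in type $E$.

\begin{theorem}\label{thm:main}
For $\Delta$ of any of the types $A$, $D$, $E$, we have
\begin{equation}\label{eq:subst}
Z_{\SC^2/G}(q)=Z_{[\SC^2/G]}(\zeta^{1-h}q,\zeta,\dots,\zeta).
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
Z_{\SC^2/G}(q)=\prod_{k=1}^\infty(1-q^k)^{-n-1}
\sum_{\overline m\in\SZ^n}\zeta^{m_1+\dots+m_n}\,
q^{\frac12\overline m^\top C_\Delta\overline m}.
\end{equation}
\end{theorem}

The coarse series in type $A$ was computed by Dijkgraaf and Su\l kowski \cite{DS} and by Toda \cite{Toda}. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} found the form \eqref{eq:main}. They proved it in type $D$ through a cell decomposition indexed by Young walls, which we neither use nor reprove. Nakajima \cite{Nak21} then proved the formula in all types. He starts from the identification of the reduced coarse Hilbert scheme with a quiver variety \cite{CGGS}, and uses transversal slices to reduce \eqref{eq:subst} to the statement that the fundamental modules of a quantum loop algebra have quantum dimension $1$. That statement is checked case by case, in type $E$ from earlier machine computations of characters. The generalization of \eqref{eq:subst} by Bertsch, Gyenge and Szendr\H{o}i \cite{BGS} takes the same statement as input.

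The proof below needs no quiver varieties, no quantum groups and no division into cases. For each $m$ we construct a class function on the adjoint group of type $\Delta$, directly from inclusions between invariant ideals. We evaluate it at the two elements
\begin{equation}\label{eq:tg}
t=\bigl(\text{the element of the maximal torus with all }\alpha_i(t)=\zeta\bigr),
\qquad g=\prod_{i=1}^n\exp(f_i)\exp(-e_i),
\end{equation}
where $\alpha_i$ are the simple roots and $e_i,f_i$ the Chevalley generators. The value at $t$ is visibly the coefficient of $q^m$ on the right of \eqref{eq:subst}. The value at $g$ is the coefficient on the left, by the binomial theorem. Finally, $g$ and $t$ are conjugate. The proof of \eqref{eq:subst} quotes only the McKay correspondence and classical facts on Lie groups and constructible functions. Theorem~\ref{thm:orb} serves only to rewrite \eqref{eq:subst} as \eqref{eq:main}, as it does in \cite{Nak21}.

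\begin{remark}
Several ingredients come from earlier work. Realizing Chevalley generators by constructible functions goes back to Lusztig \cite{Lus}, Ginzburg \cite{Gin} and Nakajima \cite[\S10]{Nak94}. Proposition~\ref{prop:action} is a version of Nakajima's construction, and the commutator in it is computed as for the differential posets of Stanley \cite{Sta}. The element $g$ lies in Steinberg's cross-section \cite{Ste}. Its choice was suggested by a theorem of Francone and Leclerc \cite[Proposition 8]{FL}, connected with a conjecture of Frenkel and Reshetikhin, which interprets characters of Kirillov--Reshetikhin modules as coordinate functions on that cross-section. Their theorem is not used here. What we believe to be new is the deduction of \eqref{eq:subst} by comparing two traces.
\end{remark}

\subsection{Conventions and plan of the paper}\label{sec:conv}

Let $\fm=(x,y)\lhd S$, and let $V$ be the span of $x$ and $y$. The McKay correspondence says that $\rho_i$ has multiplicity $2\delta_{ij}-C_{ij}$ in $V\otimes\rho_j$, where $(C_{ij})_{0\le i,j\le n}$ is the affine Cartan matrix extending $C_\Delta$. In particular, $\rho_i$ does not occur in $V\otimes\rho_i$, and $\sum_{j=0}^nC_{ij}d_j=0$. The highest root of $\Delta$ is $\theta=\sum_{i=1}^nd_i\alpha_i$.

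Let $\fg$ be the complex simple Lie algebra of type $\Delta$, with Chevalley generators $e_i$, $f_i$ and $\alpha_i^\vee=[e_i,f_i]$. Let $\CG$ be its adjoint group, with maximal torus $T$, opposite maximal unipotent subgroups $U^\pm$ and Weyl group $W$. The Dynkin diagram is a tree, so its nodes split into two sets $N_1,N_2$, each consisting of pairwise non-adjacent nodes. We number the nodes so that those of $N_1$ come first; this fixes the order of the product in \eqref{eq:tg}.

Section~\ref{sec:ideals} contains two lemmas on invariant ideals. In Section~\ref{sec:trace} we construct the class function and deduce Theorem~\ref{thm:main} from the conjugacy of $g$ and $t$. The conjugacy is proved in Section~\ref{sec:conj}. The standard facts that we quote are stated in Appendices~\ref{app:lie} and~\ref{app:euler}.

\section{Invariant ideals}\label{sec:ideals}

\subsection{Addable and removable representations}

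Fix $m\ge0$. For an invariant ideal $J\lhd S$ of finite colength, let $v_i(J)$ be the multiplicity of $\rho_i$ in $S/J$. Let $\CH$ be the disjoint union of the orbifold Hilbert schemes on which $v_0=m$. If $S$ is generated by $b$ elements as an $S^G$-module, then $\dim S/J\le bm$ for all $J\in\CH$. Hence $\CH$ is of finite type. Define the \emph{weight} of $J\in\CH$ to be the element
\[\wt(J)=\sum_{i=1}^n\bigl(v_i(J)-md_i\bigr)\alpha_i\]
of the root lattice. The locus $\CH_\mu$ of ideals of weight $\mu$ is one of the orbifold Hilbert schemes or is empty, and it is empty for all but finitely many $\mu$.

For $1\le i\le n$, let $a_i(J)$ and $r_i(J)$ be the multiplicities of $\rho_i$ in $J/\fm J$ and in $(J:\fm)/J$ respectively. For a monomial ideal in type $A$, they count the addable and removable boxes of label $i$.

\begin{lemma}\label{lem:ar}
Let $J\in\CH$ and $1\le i\le n$.
\begin{enumerate}
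\item An equivariant $S$-module which is isomorphic to $\rho_i^{\oplus k}$ as a representation is annihilated by $\fm$.
\item The invariant ideals $J'\subset J$ with $J/J'\cong\rho_i^{\oplus k}$ form a subset of $\CH$ of Euler characteristic $\binom{a_i(J)}{k}$. Those $J'\supset J$ with $J'/J\cong\rho_i^{\oplus k}$ form a subset of Euler characteristic $\binom{r_i(J)}{k}$.
\item We have $r_i(J)-a_i(J)=\langle\wt(J),\alpha_i^\vee\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such a module $M$, the multiplication $V\otimes M\to M$ is equivariant, and $\rho_i$ does not occur in its source.

(2) By (1), these ideals correspond to the quotient representations of $J/\fm J$, respectively the subrepresentations of $(J:\fm)/J$, isomorphic to $\rho_i^{\oplus k}$. The two subsets are therefore the images of the Grassmannians $\mathrm{Gr}(k,a_i(J))$ and $\mathrm{Gr}(k,r_i(J))$ under injective morphisms.

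(3) Put $M=S/J$. As $\Lambda^2V$ is trivial, the representations $\Tor_k=\Tor_k^S(M,S/\fm)$ are the homology of the equivariant Koszul complex $M\to V\otimes M\to M$. Thus $\Tor_2=(J:\fm)/J$. We also have the exact sequence
\[0\to\Tor_1\to J/\fm J\to S/\fm\to\Tor_0\to0.\]
Since $i\neq0$, the multiplicities of $\rho_i$ in $\Tor_2,\Tor_1,\Tor_0$ are $r_i(J),a_i(J),0$. Taking the alternating sum of multiplicities in the complex gives
\[r_i(J)-a_i(J)=\sum_{j=0}^nC_{ij}v_j(J)=\sum_{j=1}^nC_{ij}\bigl(v_j(J)-md_j\bigr).\qedhere\]
\end{proof}

\subsection{The coarse Hilbert scheme and 0-generated ideals}

In analogy with the terminology of \cite{GNS}, call $J\in\CH$ \emph{$0$-generated} if $a_1(J)=\dots=a_n(J)=0$. The functions $a_i$ are constructible, by Lemma~\ref{lem:ar}(2) with $k=1$ and Appendix~\ref{app:euler}. So the $0$-generated ideals form a constructible subset $\CH^{\mathrm{gen}}\subset\CH$.

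\begin{lemma}\label{lem:coarse}
We have $\chi(\CH^{\mathrm{gen}})=\chi\bigl(\Hilb^m(\SC^2/G)\bigr)$.
\end{lemma}

\begin{proof}
The invariants of a flat family form a direct summand of it, so $J\mapsto J^G$ is a morphism $\CH\to\Hilb^m(\SC^2/G)$. It suffices to show that the fibre over any ideal $I$ contains exactly one $0$-generated ideal.

The ideal $SI$ has finite colength, and averaging over $G$ gives $(SI)^G=I$. It is $0$-generated, because $SI/\fm SI$ is spanned by images of invariants.

Conversely, let $J$ be $0$-generated with $J^G=I$. The finite-dimensional module $M=J/SI$ has no nonzero invariants. Since $G$ acts freely on $\SC^2\setminus\{0\}$, the summand of $M$ supported away from the origin is a multiple of the regular representation, and so vanishes. The quotient $M/\fm M$ has no nonzero invariants either, while $G$ acts trivially on it because it is a quotient of $J/\fm J$. Hence $M=\fm M$. As $M$ is supported at the origin, $M=0$.
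\end{proof}

\section{The convolution algebra and its trace}\label{sec:trace}

\subsection{A class function on the adjoint group}

Let $\CK$ be the space of complex-valued constructible functions on $\CH\times\CH$. Using integration with respect to the Euler characteristic, define
\[(KL)(J,J'')=\int_{J'\in\CH}K(J,J')\,L(J',J'')\,d\chi,
\qquad \Tr K=\int_{J\in\CH}K(J,J)\,d\chi.\]
By Fubini's theorem (Appendix~\ref{app:euler}), $\CK$ is an associative algebra, and
\begin{equation}\label{eq:cyclic}
\Tr(KL)=\int_{\CH\times\CH}K(J,J')\,L(J',J)\,d\chi=\Tr(LK).
\end{equation}
Let $1_\mu$ be the characteristic function of the diagonal of $\CH_\mu$. These functions are orthogonal idempotents whose sum is the unit of $\CK$. For $1\le i\le n$, write $J\subset_iJ'$ if $J\subset J'$ and $J'/J\cong\rho_i$. Put
\[E_i(J,J')=F_i(J',J)=\begin{cases}1&\text{if }J\subset_iJ',\\0&\text{otherwise,}\end{cases}
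\qquad H_i=\sum_\mu\langle\mu,\alpha_i^\vee\rangle1_\mu.\]
These functions are constructible, as inclusion of ideals is a closed condition.

\begin{proposition}\label{prop:action}
There is a group homomorphism $\Phi\colon\CG\to\CK^\times$ such that, for $z\in\SC$ and $s\in T$,
\[\Phi(\exp ze_i)=\exp zE_i,\qquad\Phi(\exp zf_i)=\exp zF_i,\qquad\Phi(s)=\sum_\mu\mu(s)1_\mu.\]
\end{proposition}

\begin{proof}
Say that $K\in\CK$ has degree $\beta$ if it is supported on pairs with $\wt(J)-\wt(J')=\beta$. Then $[H_i,K]=\langle\beta,\alpha_i^\vee\rangle K$. Degrees add in products, and only finitely many weights occur, so $K$ is nilpotent if $\beta\ne0$. The elements $E_j,F_j,H_j$ have degrees $\alpha_j,-\alpha_j,0$. This gives the defining relations of $\fg$ for commutators with $H_i$.

We next check that $[E_i,F_j]=\delta_{ij}H_i$. By definition,
\begin{align*}
(E_iF_j)(J,J'')&=\chi\{J' : J\subset_iJ',\ J''\subset_jJ'\},\\
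(F_jE_i)(J,J'')&=\chi\{J' : J'\subset_jJ,\ J'\subset_iJ''\}.
\end{align*}
Suppose that $J\ne J''$. The only possible member of the first set is $J+J''$, and the only possible member of the second is $J\cap J''$. The isomorphisms
\[(J+J'')/J\cong J''/(J\cap J''),\qquad (J+J'')/J''\cong J/(J\cap J'')\]
show that one set is nonempty exactly when the other is. Suppose now that $J=J''$. If $i\ne j$, both sets are empty. If $i=j$, their Euler characteristics are $r_i(J)$ and $a_i(J)$, with difference $H_i(J,J)$, by Lemma~\ref{lem:ar}.

The Serre relations follow formally. The triple $E_i,H_i,F_i$ makes $\CK$ an $\mathfrak{sl}_2$-module under commutators. For $j\ne i$, the vector $F_j$ has weight $-C_{ij}$, and is killed by $\ad E_i$ and by a power of $\ad F_i$. It thus generates a finite-dimensional highest weight module, so $(\ad F_i)^{1-C_{ij}}F_j=0$. Symmetrically, $(\ad E_i)^{1-C_{ij}}E_j=0$.

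We obtain an algebra homomorphism $U(\fg)\to\CK$. Root vectors map to nilpotent elements, and the Cartan subalgebra maps into the finite-dimensional algebra spanned by the $1_\mu$. By the Poincar\'e--Birkhoff--Witt theorem, the image $\CA$ of $U(\fg)$ is finite-dimensional. Hence $\fg\to\CA$ integrates to a homomorphism from the simply connected cover of $\CG$ to $\CA^\times$. It commutes with exponentials, which gives the three formulas. Every $\mu$ lies in the root lattice, so the last formula shows that the centre maps to $1$, and the homomorphism descends to $\CG$.
\end{proof}

By \eqref{eq:cyclic}, the function $\Tr\circ\,\Phi$ is constant on conjugacy classes of $\CG$.

\subsection{The Euler characteristic as a trace}

\begin{proposition}\label{prop:trace}
For the element $g$ of \eqref{eq:tg}, we have $\Tr\Phi(g)=\chi\bigl(\Hilb^m(\SC^2/G)\bigr)$.
\end{proposition}

\begin{proof}
We have $\Phi(g)=K_1\cdots K_n$, where $K_i=\exp(F_i)\exp(-E_i)$. Thus
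\[\Tr\Phi(g)=\int_{\CH^n}K_1(J_0,J_1)K_2(J_1,J_2)\cdots K_n(J_{n-1},J_0)\,d\chi.\]
If $K_i(J,J')\neq0$, then $J$ and $J'$ are joined by a chain of inclusions $\subset_i$ and their reverses. So their $\rho_j$-isotypic components coincide as subspaces of $S$ for every $j\ne i$, including $j=0$. Consider a closed path $J_0,J_1,\dots,J_{n-1},J_0$ on which the integrand is nonzero. Each isotypic component can change in at most one step. As the path is closed, it does not change at all. Hence all the ideals on the path are equal, and
\begin{equation}\label{eq:diag}
\Tr\Phi(g)=\int_{J\in\CH}\prod_{i=1}^nK_i(J,J)\,d\chi.
\end{equation}

The value $E_i^k(J',J)=F_i^k(J,J')$ is the Euler characteristic of the set of chains $J'\subset_i\dots\subset_iJ$ with $k$ steps. This set is empty unless $J'\subset J$ and $J/J'\cong\rho_i^{\oplus k}$. In that case Lemma~\ref{lem:ar}(1) identifies the chains with the complete flags in $\SC^k$, so the value is $k!$. By Lemma~\ref{lem:ar}(2),
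\[K_i(J,J)=\sum_{k\ge0}(-1)^k\chi\{J'\subset J : J/J'\cong\rho_i^{\oplus k}\}
=\sum_{k\ge0}(-1)^k\binom{a_i(J)}{k}
=\begin{cases}1&\text{if }a_i(J)=0,\\0&\text{otherwise.}\end{cases}\]
So the integrand in \eqref{eq:diag} is the characteristic function of $\CH^{\mathrm{gen}}$, and Lemma~\ref{lem:coarse} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need one more statement, whose proof is deferred to Section~\ref{sec:conj}.

\begin{proposition}\label{prop:conj}
The elements $g$ and $t$ are conjugate in $\CG$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $d_1+\dots+d_n=h-1$. For $J\in\CH_\mu$, the substitution in \eqref{eq:subst} therefore sends $\prod_{i=0}^nq_i^{v_i(J)}$ to
\[q^m\prod_{i=1}^n\zeta^{v_i(J)-md_i}=q^m\mu(t).\]
By Propositions~\ref{prop:action}, \ref{prop:conj} and~\ref{prop:trace}, the coefficient of $q^m$ on the right of \eqref{eq:subst} is the finite sum
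\[\sum_\mu\mu(t)\,\chi(\CH_\mu)=\Tr\Phi(t)=\Tr\Phi(g)=\chi\bigl(\Hilb^m(\SC^2/G)\bigr).\]
This proves \eqref{eq:subst}. The substitution sends $\prod_{i=0}^nq_i^{d_i}$ to $q$, so Theorem~\ref{thm:orb} turns \eqref{eq:subst} into \eqref{eq:main}.
\end{proof}

\begin{example}
In type $A_1$ we have $h=2$, and $g\in\mathrm{PGL}(2,\SC)$ is the class of $\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$. The eigenvalues $\exp(\pm\pi\sqrt{-1}/3)$ have ratio $\zeta$, so $g$ is conjugate to $t$. For $m=1$, the space $\CH$ consists of the point $\fm$, the minimal resolution $T^*\mathbb{P}^1$ and the point $\fm^2$, of weights $-\alpha_1$, $0$ and $\alpha_1$. Hence $\Tr\Phi(t)=\zeta^{-1}+2+\zeta=1$, which is $\chi(\SC^2/G)$.
\end{example}

\section{A regular element of order \texorpdfstring{$h+1$}{h+1}}\label{sec:conj}

In this section we prove Proposition~\ref{prop:conj}. We first show that $g^{h+1}=1$, and then that every regular element with this property is conjugate to $t$.

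\subsection{Preparation: the two-colouring of the Dynkin diagram}

Put $x_i=\exp(-e_i)$, $y_i=\exp(f_i)$ and $\dot s_i=x_iy_ix_i=y_ix_iy_i$. Extend the notation $N_1,N_2$ of \ref{sec:conv} to all integers by $N_{k+2}=N_k$, and set
\[X_k=\prod_{i\in N_k}x_i,\qquad Y_k=\prod_{i\in N_k}y_i,\qquad\Sigma_k=\prod_{i\in N_k}\dot s_i.\]
These depend only on the parity of $k$. Elements attached to distinct non-adjacent nodes commute, and $x_i$ commutes with $y_j$ whenever $i\ne j$. Hence
\begin{equation}\label{eq:rel}
g=Y_1X_1Y_2X_2,\qquad\Sigma_k=X_kY_kX_k=Y_kX_kY_k,\qquad X_kY_{k+1}=Y_{k+1}X_k.
\end{equation}
By (L1) and (L2) of Appendix~\ref{app:lie}, the product $w=\Sigma_k\Sigma_{k+1}\cdots\Sigma_{k+h-1}$ does not depend on $k$: it is the lift $\dot w_0$ of the longest element of $W$.

\begin{lemma}\label{lem:w}
The element $w$ has the following properties.
\begin{enumerate}
\item $wX_{k+h}=Y_kw$ and $wY_{k+h}=X_kw$ for all $k$, and $w^2=1$.
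\item $(Y_1X_1)\cdots(Y_hX_h)\in U^+w$ and $(X_1Y_1)\cdots(X_hY_h)\in U^-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define the involution $i\mapsto i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The element $u=s_{i^*}w_0$ satisfies $u\alpha_i=\alpha_{i^*}$ and $w=\dot s_{i^*}\dot u$. By (L1), conjugation by $\dot u$ sends $x_i,y_i$ to $x_{i^*},y_{i^*}$. The two expressions for $\dot s_{i^*}$ show that conjugation by it exchanges $x_{i^*}$ and $y_{i^*}$. So conjugation by $w$ sends $x_i,y_i$ to $y_{i^*},x_{i^*}$. It follows that $w^2$ fixes all $e_i$ and $f_i$, and so is trivial in the adjoint group. Finally, $w\Sigma_{k+h}=\Sigma_k\cdots\Sigma_{k+h}=\Sigma_kw$. Read in $W$, this shows that $i\mapsto i^*$ maps $N_{k+h}$ onto $N_k$.

(2) Write $Y_kX_k=X_k^{-1}\Sigma_k$, and move all the factors $\Sigma_k$ to the right. The first product becomes
\[\Bigl(\prod_{k=1}^h(\Sigma_1\cdots\Sigma_{k-1})\,X_k^{-1}\,(\Sigma_1\cdots\Sigma_{k-1})^{-1}\Bigr)w.\]
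Since the word in (L2) is reduced, $\Sigma_1\cdots\Sigma_{k-1}$ sends $\alpha_i$ to a positive root for $i\in N_k$ and $k\le h$. Each factor in the large bracket therefore lies in $U^+$. The second product is treated in the same way, starting from $X_kY_k=Y_k^{-1}\Sigma_k$.
\end{proof}

\subsection{The order of \texorpdfstring{$g$}{g}}

\begin{lemma}\label{lem:order}
We have $g^{h+1}=1$.
\end{lemma}

\begin{proof}
Let $P_k=(Y_kX_k)(Y_{k+1}X_{k+1})\cdots(Y_{k+h}X_{k+h})$, so that $g^{h+1}=P_1P_{h+2}$. We claim that
\begin{equation}\label{eq:half}
P_k=X_{k+1}^{-1}Y_kw.
\end{equation}
By the symmetry between $N_1$ and $N_2$, we may take $k=1$. On the one hand, Lemma~\ref{lem:w} gives
\[P_1\in U^+w\,Y_{h+1}X_{h+1}=U^+X_1Y_1w=U^+X_2^{-1}Y_1w.\]
On the other hand, by \eqref{eq:rel} we may exchange each $X_k$ in $P_1$ with the $Y_{k+1}$ that follows it. Since $Y_{k+2}=Y_k$, this gives
\begin{align*}
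P_1&=Y_1\,(Y_2X_1)(Y_3X_2)\cdots(Y_{h+1}X_h)\,X_{h+1}\\
&=Y_1Y_2\,(X_1Y_1)(X_2Y_2)\cdots(X_hY_h)\,Y_{h+2}^{-1}X_{h+1}.
\end{align*}
By Lemma~\ref{lem:w} again,
\[P_1\in U^-w\,Y_{h+2}^{-1}X_{h+1}=U^-X_2^{-1}Y_1w.\]
As $U^+\cap U^-=\{1\}$, this proves \eqref{eq:half}. Therefore
\[g^{h+1}=X_2^{-1}Y_1\,w\,X_{h+3}^{-1}Y_{h+2}\,w=X_2^{-1}Y_1\,Y_3^{-1}X_2\,w^2=1.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:conj}}

\begin{proof}
Since $g=\prod_{i=1}^n(x_i^{-1}\dot s_i)$, it is regular by (L3). By Lemma~\ref{lem:order} and (L4), it is conjugate to an element $s\in T$ with $\alpha_i(s)=\zeta^{k_i}$, for integers $k_i\ge0$ satisfying $\sum_{i=1}^nd_ik_i\le h+1$. No root takes the value $1$ on a regular element of $T$. Applying this to the $\alpha_i$ and to $\theta$, we find
\[k_i\ge1,\qquad\sum_{i=1}^nd_ik_i\le h.\]
As $\sum_{i=1}^nd_i=h-1$, there are two possibilities. If all $k_i=1$, then $s=t$.

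Otherwise there is a node $j$ with $d_j=1$ and $k_j=2$, and $k_i=1$ for all $i\neq j$. Then $\theta(s)=\zeta^h=\zeta^{-1}$, so every root in
\[B=\{-\theta\}\cup\{\alpha_i : i\ne j\}\]
takes the value $\zeta$ on $s$. The set $B$ is a base of $\Delta$. Indeed, the coefficient of $\alpha_j$ in a positive root $\beta$ is $0$ or $1$. In the first case $\beta$ is a non-negative integral combination of $B$, and in the second case so is $-\beta=-\theta+(\theta-\beta)$. Since $W$ acts transitively on bases, all simple roots take the value $\zeta$ on some $W$-conjugate of $s$. That conjugate is $t$.
\end{proof}

\begin{remark}
The last step is the standard analysis of regular elements of small order; compare Kac \cite{Kac}. Lemma~\ref{lem:order} was suggested by the rotational symmetry of order $h+1$ of the generalized Airy equation $y^{(h)}=zy$. For the relation between Stokes data and Steinberg's cross-section, see Guest and Ho \cite{GH} and Hohl and Jakob \cite{HJ}. Proposition~\ref{prop:conj} may well be known in that setting.
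\end{remark}

\appendix

\section{Background on Lie theory}\label{app:lie}

Besides Serre's presentation of $\fg$ and the Poincar\'e--Birkhoff--Witt theorem, we use the following classical facts. The notation is that of Section~\ref{sec:conj}.

\begin{enumerate}
\item[(L1)] The element $\dot s_i$ normalizes $T$ and represents the simple reflection $s_i$. For a reduced word $u=s_{i_1}\cdots s_{i_l}$, the product $\dot u=\dot s_{i_1}\cdots\dot s_{i_l}$ depends only on $u\in W$. If $u\alpha_i=\alpha_j$, then $\mathrm{Ad}(\dot u)$ sends $e_i$ to $e_j$, and hence $f_i$ to $f_j$. See \cite[\S9.3]{Spr}.

\item[(L2)] Let $c_k=\prod_{i\in N_k}s_i$. Each of the alternating products $c_1c_2c_1\cdots$ and $c_2c_1c_2\cdots$ with $h$ factors is a reduced word for $w_0$. See \cite[Ch.~V, \S6, Exercise 2]{Bou} or \cite[\S5]{BS}.

\item[(L3)] For all $z_1,\dots,z_n\in\SC$, the element $\prod_{i=1}^n\bigl(\exp(z_ie_i)\dot s_i\bigr)$ is regular, meaning that its centralizer has dimension $n$. See \cite[Theorem 1.4]{Ste}. The statement there is for the simply connected group, and dimensions of centralizers are unchanged by passing to the adjoint group.

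\item[(L4)] Every element of finite order in $\CG$ is conjugate to $\exp(2\pi\sqrt{-1}\,\xi)$ for some $\xi$ in the real span of the coroots with all $\alpha_i(\xi)\ge0$ and $\theta(\xi)\le1$. Indeed, such an element is semisimple, hence conjugate into $T$, and the closed fundamental alcove meets every orbit of the affine Weyl group \cite[Ch.~VI, \S2]{Bou}.
\end{enumerate}

\section{Constructible functions}\label{app:euler}

Let $Y$ be a quasiprojective complex scheme, identified with its set of closed points. A function $\varphi\colon Y\to\SC$ is \emph{constructible} if it takes finitely many values and its level sets are constructible. The topological Euler characteristic of locally closed subsets extends additively to constructible subsets, and one sets
\[\int_Y\varphi\,d\chi=\sum_{c\in\SC}c\,\chi\bigl(\varphi^{-1}(c)\bigr).\]
This integral is linear in $\varphi$. Fubini's theorem states that, for any morphism $p\colon Y\to Y'$, the function $p_*\varphi\colon y'\mapsto\int_{p^{-1}(y')}\varphi\,d\chi$ is constructible, and
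\[\int_{Y'}p_*\varphi\,d\chi=\int_Y\varphi\,d\chi.\]
See \cite{Mac} and \cite[\S4.1]{Dim}. In particular, if a morphism is injective on a constructible set, then that set and its image have the same Euler characteristic.

\begin{thebibliography}{99}

\bibitem{BGS} L.~Bertsch, \'A.~Gyenge and B.~Szendr\H{o}i, \emph{Euler characteristics of affine ADE Nakajima quiver varieties via collapsing fibres}, J. London Math. Soc. (2025), e70074; arXiv:2310.14361.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V, VI}, Hermann, Paris, 1968.

\bibitem{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{CGGS} A.~Craw, S.~Gammelgaard, \'A.~Gyenge and B.~Szendr\H{o}i, \emph{Punctual Hilbert schemes for Kleinian singularities as quiver varieties}, Algebr. Geom. \textbf{8} (2021), 680--704.

\bibitem{DS} R.~Dijkgraaf and P.~Su\l kowski, \emph{Instantons on ALE spaces and orbifold partitions}, J. High Energy Phys. (2008), no.~3, 013.

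\bibitem{Dim} A.~Dimca, \emph{Sheaves in topology}, Universitext, Springer, Berlin, 2004.

\bibitem{FL} L.~Francone and B.~Leclerc, \emph{An introduction to $(G,c)$-bands}, arXiv:2508.19066.

\bibitem{Gin} V.~Ginzburg, \emph{Lagrangian construction of the enveloping algebra $U(\mathfrak{sl}_n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 907--912.

\bibitem{GH} M.~Guest and N.-K.~Ho, \emph{Kostant, Steinberg, and the Stokes matrices of the tt*-Toda equations}, arXiv:1802.01126.

\bibitem{GNS} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i, \emph{Euler characteristics of Hilbert schemes of points on simple surface singularities}, Eur. J. Math. \textbf{4} (2018), 439--524; arXiv:1512.06848.

\bibitem{HJ} A.~Hohl and K.~Jakob, \emph{Stokes phenomenon of Kloosterman and Airy connections}, arXiv:2404.09582.

\bibitem{Kac} V.~G.~Kac, \emph{Simple Lie groups and the Legendre symbol}, Algebra, Carbondale 1980, Lecture Notes in Math. \textbf{848}, Springer, 1981, 110--123.

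\bibitem{Lus} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{Mac} R.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem{Nak94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{Nak02} H.~Nakajima, \emph{Geometric construction of representations of affine algebras}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~I, 423--438.

\bibitem{Nak21} H.~Nakajima, \emph{Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras}, Kyoto J. Math. \textbf{61} (2021), 377--397; arXiv:2001.03834.

\bibitem{Spr} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, Boston, 1998.

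\bibitem{Sta} R.~P.~Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

\bibitem{Ste} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem{Toda} Y.~Toda, \emph{S-duality for surfaces with $A_n$-type singularities}, Math. Ann. \textbf{363} (2015), 679--699.

\end{thebibliography}

\end{document}
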